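# A short proof of the classification of pointed Hopf algebras of discrete corepresentation type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Iovanov, Sen, Sistko and Zhu classifying pointed Hopf algebras of discrete corepresentation type. We show that discreteness can be read from the paths of length at most two. The obstructions are three explicit families of comodules, whose members are distinguished by a product of scalars, a ratio and a cross-ratio. These replace the second Brauer–Thrall theorem, separable extensions, coverings and localization. We also correct some details of the published isomorphism classification.

## 1. The theorem

A pointed Hopf algebra over a field $k$ is *discrete* (of discrete corepresentation type) if it has finitely many indecomposable comodules of each finite dimension vector, up to isomorphism. Equivalently, it has finitely many comodules of each such dimension vector, so we never need to check indecomposability. It is *coserial* if it is a direct sum of uniserial comodules on each side.

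For integers $(m,n)\ne\pm(1,1)$, put $N=\langle a,b\mid ab=ba,\ a^m=b^n\rangle$. Let $Q^{m,n}$ be the quiver with vertex set $N$ and arrows $g\to ga$, $g\to gb$. For $\lambda\in k^\times$ and $s,t,\kappa\in k$, let $B^{m,n}(\lambda,s,t,\kappa)$ be the algebra generated by $kN,x,y$ with relations

$$xa=-ax,\qquad xb=-\lambda bx,\qquad ya=-\lambda^{-1}ay,\qquad yb=-by,\tag{1}$$

$$x^2=s(1-a^2),\qquad y^2=t(1-b^2),\qquad xy+\lambda yx=\kappa(1-ab).\tag{2}$$

The elements of $N$ are to be grouplike, with $\Delta x=1\otimes x+x\otimes a$ and $\Delta y=1\otimes y+y\otimes b$. If $a^2$, $b^2$ or $ab$ equals $1$, the corresponding parameter has no effect, and we always take it to be $0$. The parameters are *admissible* if

$$m+n\text{ is even},\qquad \lambda^m=\lambda^n=1,\qquad(\lambda^2-1)s=(\lambda^2-1)t=(\lambda-1)\kappa=0.\tag{3}$$

**Theorem 1.** *Let $k$ be algebraically closed of characteristic different from $2$.*

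**(a)** *For admissible parameters, $B^{m,n}(\lambda,s,t,\kappa)$ is a pointed Hopf algebra with quiver $Q^{m,n}$ and basis $\{g,gx,gy,gxy:g\in N\}$. It is discrete if and only if*
$$m\ne n\quad\text{or}\quad m=n=0.\tag{4}$$

**(b)** *Let $H$ be a pointed Hopf algebra with group of grouplikes $G$, and let $B$ be its link-indecomposable component containing $1$. Then $H$ is discrete if and only if one of the following holds.*

- *$H$ is coserial. The quiver of $B$ is then a point, an oriented cycle or a doubly infinite oriented line.*
- *$B\cong B^{m,n}(\lambda,s,t,\kappa)$ for parameters satisfying (3) and (4). Conjugation then gives a homomorphism $G\to\operatorname{Aut}B$, and $H\cong B\#_\sigma k[G/N]$ as Hopf algebras, for a cocycle $\sigma$ with values in $N$.*

**(c)** *Assume (3) and (4). Up to isomorphism, $(s,t,\kappa)$ can be taken from this table.*

| $(s,t,\kappa)$ | $\lambda$, subject to (3) | $D$ |
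|---|---|---|
| $(0,0,0)$ | any | $k^\times\times k^\times$ |
| $(1,0,0)$, $(0,1,0)$ | $\pm1$ | $k^\times\times\mathbb Z/2$ |
| $(1,1,0)$ | $\pm1$ | $\mathbb Z/2\times\mathbb Z/2$ |
| $(0,0,1)$ | $1$ | $k^\times$ |
| $(1,0,1)$, $(0,1,1)$, $(1,1,\kappa)$ with $\kappa\ne0$ | $1$ | $\mathbb Z/2$ |

*Isomorphism among these normal forms is the equivalence relation generated by $(m,n)\mapsto(-m,-n)$, by $(1,1,\kappa)\mapsto(1,1,-\kappa)$, and by*
$$(m,n,\lambda,s,t,\kappa)\mapsto(n,m,\lambda^{-1},t,s,\kappa).\tag{5}$$
*The Hopf automorphism group of a normal form is $D\rtimes\mathbb Z/2$ if $m+n=0$, $\lambda=\pm1$ and $s=t$. Otherwise it is $D$.*

### Previous work

Apart from the corrections below, Theorem 1 is due to Iovanov, Sen, Sistko and Zhu [ISSZ, Theorems 4.9, 5.15, 5.19 and 6.1]. Liu and Li [LL] had treated finite-dimensional Hopf algebras, and Iovanov [Io] the coserial case.

The proof in [ISSZ] is the only one I know. It converts discreteness into finite representation type of subcoalgebras, using the second Brauer–Thrall theorem and a finiteness theorem for coefficient coalgebras. It then uses separable extensions to develop covering maps of coalgebras, and combines these with localization and Gabriel's theorem. Yu and Liu [YL] generalized the restrictions on the quiver using separated quivers. They also use the second Brauer–Thrall theorem, and they refer to [Io, ISSZ] for the pointed classification.

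### What is new

We deduce Theorem 1 from a criterion, Theorem 3, that holds over every infinite field and is proved by linear algebra.

The shapes of our three obstructions occur in [ISSZ]. Coverings are needed there because vertices of these shapes may coincide in $G$. We instead recover the parameter of each family from the comodule itself, in a way that such coincidences do not affect. Once the criterion is known, one coproduct formula gives all the relations, as in the lifting method of [AS]. Lemma 2(c) also proves that $a^{\pm1},b^{\pm1},x,y$ generate $B$, which [ISSZ] leaves implicit.

Part (c) corrects [ISSZ, Lemma 5.16 and Theorem 5.19] in three respects:

- The isomorphism (5) exists for every $\lambda$, not only for $\lambda=1$. This also enlarges some automorphism groups when $\lambda=-1$.
- The triples $(1,1,\kappa)$ and $(1,1,-\kappa)$ give isomorphic Hopf algebras.
- A parameter disappears when $a^2$, $b^2$ or $ab$ is $1$.

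### Standard facts used

Write $kQ$ for the path coalgebra of a quiver, with $\Delta p=\sum_{p=p'p''}p'\otimes p''$. Write $kQ_{\le l}$ for the span of the paths of length at most $l$. Put $P_{g,h}=\{z:\Delta z=g\otimes z+z\otimes h\}$.

**(F1)** A pointed coalgebra $H$ can be realized as $kQ_{\le1}\subseteq H\subseteq kQ$. The vertices of $Q$ are the grouplikes, and the arrows $g\to h$ represent any prescribed basis of $P_{g,h}/k(g-h)$ [CM]. The coalgebra is serial exactly when at most one arrow enters, and at most one leaves, each vertex [CG].

**(F2)** Finite-dimensional left $kQ$-comodules are the finite-dimensional representations $M=\bigoplus M_g$ of $Q$ on which almost all paths act as zero. The coaction is $\xi\mapsto\sum_p p\otimes p(\xi)$ [CKQ]. The $H$-comodules are those whose coaction lands in $H\otimes M$.

**(F3)** A finite-dimensional representation of a quiver of type $A$ is a direct sum of interval representations [Ga].

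## 2. Paths of length two

In Sections 2 and 3, $H$ is a pointed Hopf algebra over any infinite field $k$, with group of grouplikes $G$.

Choose elements $x_i\in P_{1,a_i}$ whose classes form a basis of $\bigoplus_{h\in G}P_{1,h}/k(1-h)$. Let $r$ be their number, possibly infinite. Conjugation by a grouplike is a Hopf automorphism, so the set $\{a_i\}$ is stable under conjugation.

Left multiplication by $g$ identifies $P_{1,h}$ with $P_{g,gh}$. Hence $Q$ has one arrow $g\to ga_i$ for each $g$ and $i$, and we take it congruent to $gx_i$ modulo $kG$. In particular, $H$ is coserial exactly when $r\le1$. A representation of $Q$ is a $G$-graded space with operators $X_i$ such that $X_iM_g\subseteq M_{ga_i}$.

Label the arrows $g\to ga_i$ by a letter $u_i$. Let $V$ be the span of the letters in the free algebra on them. Write $[g;w]$ for the path from $g$ labelled by the word $w$, and extend this notation linearly in $w$. Define
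$$R=\{w\in V^2:[1;w]\in H\}.$$

**Lemma 2.**

**(a)** *For $g\in G$ and $w\in V^2$, we have $[g;w]\in H$ if and only if $w\in R$. The space $R$ is graded, where $u_iu_j$ has degree $a_ia_j$.*

**(b)** *If $a_j^{-1}x_ia_j\equiv q_{ij}x_i$ modulo $kG$, then $gx_ix_j\equiv[g;u_iu_j+q_{ij}u_ju_i]$ modulo $kQ_{\le1}$. In particular, $u_iu_j+q_{ij}u_ju_i\in R$.*

**(c)** *If $RV\cap VR=0$, then $H\subseteq kQ_{\le2}$.*

*Proof.* Let $\delta:kQ\to(kQ/kG)^{\otimes2}$ be induced by $\Delta$. Its kernel is $kQ_{\le1}$, which lies in $H$, and
$$\delta[g;u_iu_j]=\overline{gx_i}\otimes\overline{ga_ix_j}.$$
If $w\in V^2$ and $z=[h;w]\in H$, then $\delta(gz)=(g\otimes g)\delta z=\delta[gh;w]$. Thus $[gh;w]\in H$, which proves the first assertion of (a). Part (b) follows by comparing values of $\delta$, using
$$\Delta(x_ix_j)=1\otimes x_ix_j+x_i\otimes a_ix_j+x_j\otimes x_ia_j+x_ix_j\otimes a_ia_j.\tag{6}$$

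Let $p^*$ be the coefficient functional of a path $p$. The maps $(p^*\otimes\mathrm{id})\Delta$ and $(\mathrm{id}\otimes p^*)\Delta$ preserve $H$. They delete an initial or terminal segment $p$, and kill paths without that segment. When $p$ is a vertex, they project onto the paths with a given source or target. This proves that $R$ is graded.

Suppose $H\not\subseteq kQ_{\le2}$. Take an element outside $kQ_{\le2}$ and delete the initial segment consisting of all but the last three arrows of one of its longest paths. The result is an element of $H$ of the form $[g;w]+(\text{shorter paths})$, with $0\ne w\in V^3$. Deleting each possible first arrow shows, by (a), that $w\in VR$. Deleting each possible last arrow shows that $w\in RV$. This proves (c). ∎

**The case $r=2$, $a_1\ne a_2$.** Here we write $a,b$ for $a_1,a_2$, and similarly $x,y$ and $u,v$ and $X,Y$. Conjugation by $a$ permutes $\{a,b\}$ and fixes $a$, so $ab=ba$. Both elements therefore act on the lines $P_{1,a}/k(1-a)$ and $P_{1,b}/k(1-b)$. Thus all four scalars $q_{ij}$ exist and are nonzero. With $q=q_{12}$, we have
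$$uv+q\,vu\in R.\tag{7}$$

Suppose that $\dim R=1$. A nonzero element $(uv+q\,vu)(\alpha u+\beta v)$ of $RV$ involves $vuu$ or $uvv$, and neither word occurs in $VR$. So Lemma 2 gives
$$H=kQ_{\le1}\oplus\bigoplus_{g\in G}k\,[g;uv+q\,vu],\quad\text{with basis }\{g,gx,gy,gxy:g\in G\}.\tag{8}$$

## 3. The criterion

**Theorem 3.** *A pointed Hopf algebra over an infinite field is discrete if and only if either*

- *$r\le1$, or*
- *$r=2$, the element $a_1a_2^{-1}$ has infinite order, and $\dim R=1$.*

We use Gabriel's separated quiver $\Sigma$. It has two vertices $g,g'$ for each $g\in G$, and an arrow $g\to(ga_i)'$ for each $g$ and $i$. If $r=2$, its components are the zigzags
$$\cdots\leftarrow g\to(ga_1)'\leftarrow ga_1a_2^{-1}\to\cdots.$$
They are infinite lines if $a_1a_2^{-1}$ has infinite order, and cycles otherwise.

### Necessity

Assume that $H$ is discrete.

**Step 1: the underlying graph of $\Sigma$ has no cycle.** Suppose it has one, possibly a double edge. Put a copy of $k$ at each vertex of the cycle, in degree $g$ at $g$ or $g'$. Let one arrow of the cycle act by $\tau\in k^\times$ and the others by $1$. Arrows outside the cycle act by zero. Paths of length two in $Q$ then act as zero, so this defines an $H$-comodule $M$.

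The sum of the primed copies is $J=\sum X_iM$. An isomorphism between two such comodules induces graded isomorphisms on $J$ and $M/J$, and these just rescale the copies of $k$. It therefore preserves the alternating product of the scalars around the cycle, and hence preserves $\tau$. This contradicts discreteness.

In particular, the $a_i$ are distinct. Any two of them, $a$ and $b$, are both adjacent to $(ab)'$ and to $(ba)'$, since $\{a_i\}$ is stable under conjugation. Hence $ab=ba$. Three of them would give the hexagon
$$a,\ (ab)',\ b,\ (bc)',\ c,\ (ca)'.$$
So $r\le2$, and if $r=2$ then $ab^{-1}$ has infinite order.

Let $r=2$. The degrees $a^2,ab,b^2$ are distinct and $R$ is graded. If $\dim R>1$, then (7) shows that $R$ contains both $uv$ and $vu$, or contains $uu$, or contains $vv$. We exclude these possibilities.

**Step 2: $R$ does not contain both $uv$ and $vu$.** Otherwise take basis vectors $\xi_0,\xi_1,\xi_2,\xi_3$ of degrees $1,a,b,ab$. Put
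$$X\xi_0=\xi_1,\qquad Y\xi_0=\xi_2,\qquad Y\xi_1=\xi_3,\qquad X\xi_2=\tau\xi_3,$$
with all other values zero. By (F2) this is an $H$-comodule. Since $XY=\tau YX$ and $YX\ne0$, different values of $\tau$ give nonisomorphic comodules, a contradiction.

**Step 3: $R$ contains neither $uu$ nor $vv$.** By symmetry, suppose $uu\in R$. Let $W=k^2$. Choose $e,e':k\to W$ and $f,f':W\to k$ such that
$$\operatorname{im}e,\qquad\ker f,\qquad\operatorname{im}e',\qquad\ker f'\tag{9}$$
are four distinct lines. Let $M$ be the direct sum of the ten spaces below. The horizontal arrows define $X$, the vertical arrows define $Y$, and missing arrows are zero.

$$\begin{array}{ccccccccc}
&&&&&&k&\xrightarrow{\,q^{-1}fe\,}&k\\
&&&&&&\downarrow{\scriptstyle e}&&\downarrow{\scriptstyle1}\\
&&&&W&\xrightarrow{\ 1\ }&W&\xrightarrow{\ f\ }&k\\
&&&&\downarrow{\scriptstyle1}&&&&\\
k&\xrightarrow{\ e'\ }&W&\xrightarrow{\ 1\ }&\boxed{W}&&&&\\
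\downarrow{\scriptstyle1}&&\downarrow{\scriptstyle f'}&&&&&&\\
k&\xrightarrow{\,qf'e'\,}&k&&&&&&
\end{array}$$

Give the space in column $i$ and row $j$ (counted downwards) the degree $a^ib^j$. We have $Y^2=0$ and $XY=qYX$, and every product of three operators vanishes. So the terms of length at least two in the coaction of $\xi\in M_g$ are
$$[g;uu]\otimes X^2\xi+[g;uv+q\,vu]\otimes YX\xi.$$
By Lemma 2(a), $M$ is an $H$-comodule.

We now recover the lines (9) from $X$ and $Y$ alone, so it does not matter whether some degrees coincide. The space $YM$ is the sum of the boxed $W$, the bottom row, and the part $\operatorname{im}e\to k$ of the second row. In each of the last two pieces the horizontal arrow is an isomorphism, because $fe$ and $f'e'$ are nonzero. Hence
$$(YM\cap\ker X)/XYM$$
is identified with the boxed $W$.

Each of the subspaces
$$Y\big(X^{-1}(YM)\big),\qquad Y(\ker X^2),\qquad X^2M,\qquad X(\ker Y)$$
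is the direct sum of its components at the ten positions. Their components at the boxed position are the four lines (9), in that order. These are therefore the subspaces they induce in the subquotient.

Thus the cross-ratio of the lines (9) is an isomorphism invariant of $M$. It takes infinitely many values while the dimension vector stays fixed, a contradiction. So $\dim R=1$.

### Sufficiency

If $r=0$, then $H=kG$ is discrete. If $r=1$, a comodule is a graded space with one homogeneous nilpotent operator. It has a homogeneous Jordan basis, so there are finitely many comodules of each dimension vector.

In the remaining case, (8) and (F2) identify $H$-comodules with graded modules over
$$\Lambda=k\langle X,Y\rangle/(X^2,\ Y^2,\ XY-qYX).$$
This algebra has dimension four, and each nonzero left ideal contains $YX$.

Suppose $YX\xi\ne0$ for a homogeneous $\xi\in M$. Then $\Lambda\xi$ is free of rank one. Choose a functional $\phi$, supported in one degree, with $\phi(YX\xi)=1$. The graded submodule $\{\zeta:\phi(\Lambda\zeta)=0\}$ has codimension at most four. It meets $\Lambda\xi$ trivially because it does not contain $YX\xi$. So $\Lambda\xi$ is a direct summand, and it is determined by the degree of $\xi$.

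After removing such summands, $X$ and $Y$ kill $J=XM+YM$. Then $M$ is determined by the two maps $M/J\to J$, which form a representation of $\Sigma$. The components of $\Sigma$ are lines, so this representation is a sum of intervals by (F3). A fixed dimension vector allows only finitely many choices of free summands and intervals. Hence $H$ is discrete. ∎

## 4. Proof of Theorem 1

### Part (a)

By (3), the relations (1) define an action of $N$ on $kx\oplus ky$. The skew group algebra $k\langle x,y\rangle\rtimes N$ is a Hopf algebra with the stated coproduct. Its antipode sends $x$ to $-xa^{-1}$ and $y$ to $-yb^{-1}$. Equations (1) and (6) give
$$x^2\in P_{1,a^2},\qquad y^2\in P_{1,b^2},\qquad xy+\lambda yx\in P_{1,ab}.\tag{10}$$
So the relations (2) generate a Hopf ideal.

For the basis, let $N_0$ be the kernel of the action. By (3), the right sides of (2) lie in $kN_0$. Let $C$ be the $kN_0$-algebra with generators $x,y$ and relations (2). It is a Clifford algebra if $\lambda=1$, a tensor product of two quadratic extensions if $\lambda=-1$, and a quantum exterior algebra otherwise. In each case it is free on $1,x,y,xy$.

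By (3), the action of $N$ descends to $C$. Our algebra is $C\rtimes N$ with its two central copies of $N_0$ identified. As a vector space this is $C\otimes_{kN_0}kN$, which has the asserted basis.

By (6), sending $g,gx,gy,gxy$ to $g,[g;u],[g;v],[g;uv-\lambda vu]$ is a coalgebra embedding into $kQ^{m,n}$. So the Hopf algebra is pointed, with quiver $Q^{m,n}$, $r=2$ and $\dim R=1$. The element $ab^{-1}$ has infinite order in $N$ exactly when (4) holds. Now apply Theorem 3.

### Part (b)

The data $r,a_i,R$ involve only paths starting at $1$, so they are the same for $H$ and $B$. Sufficiency therefore follows from Theorem 3 and part (a). The description of the quiver when $r\le1$ is immediate from Section 2.

Let $H$ be discrete and not coserial. By Theorem 3, $r=2$, the element $ab^{-1}$ has infinite order, and $R=k(uv+q\,vu)$. By Lemma 2(b), this line contains $(1+q_{11})uu$, $(1+q_{22})vv$ and $vu+q_{21}uv$. Thus
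$$q_{11}=q_{22}=-1,\qquad q_{21}=q^{-1}.$$

Conjugation by $a$ fixes $1-a$ and acts by $-1$ on $P_{1,a}/k(1-a)$. Since $\operatorname{char}k\ne2$, its $(-1)$-eigenspace in $P_{1,a}$ is a line complementary to $k(1-a)$. Choose $x$ on this line, and choose $y$ similarly. As $a$ and $b$ commute, both preserve both lines. This gives (1) with $\lambda=-q$. It also shows that
$$\text{the unordered pair }\{(a,kx),(b,ky)\}\text{ is preserved by Hopf isomorphisms.}\tag{11}$$

Every $h\in G$ acts by $-1$ on $P_{1,h}/k(1-h)$, since this space is zero unless $h\in\{a,b\}$. So an element of $P_{1,h}$ that commutes with $h$ is a multiple of $1-h$. By (1), this applies to the three elements in (10), and it gives (2).

The group $N=\langle a,b\rangle$ is abelian and infinite. The kernel of $\mathbb Z^2\to N$ is therefore generated by one element $(m,-n)$, unique up to sign. Condition (4) holds because $ab^{-1}$ has infinite order.

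Since $a^m$ and $b^n$ act in the same way on $x$ and $y$, we have $\lambda^m=\lambda^n=(-1)^{m+n}$. If $m+n$ were odd, this would give $(-1)^n=\lambda^{mn}=(-1)^m$, which is false. Conjugating the three relations (2) by $b$, $a$ and $a$, respectively, gives the rest of (3).

The components of $Q$ are the cosets of $N$. By (8), $B$ has basis $\{g,gx,gy,gxy:g\in N\}$. With (1), (2) and part (a), this shows that $B$ is a Hopf subalgebra isomorphic to $B^{m,n}(\lambda,s,t,\kappa)$.

By (11), conjugation by $G$ preserves $N$ and $B$. Choose representatives $\gamma_c\in G$ of the cosets $c\in G/N$, with $\gamma_1=1$. Put $\sigma(c,d)=\gamma_c\gamma_d\gamma_{cd}^{-1}\in N$. Then $H=\bigoplus_cB\gamma_c$ by (8), and
$$(z\gamma_c)(z'\gamma_d)=z\,(\gamma_cz'\gamma_c^{-1})\,\sigma(c,d)\,\gamma_{cd}\qquad(z,z'\in B).$$
Since the $\gamma_c$ are grouplike, $H\cong B\#_\sigma k[G/N]$ as Hopf algebras. This is an instance of Montgomery's decomposition [Mo], which holds for all pointed Hopf algebras.

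### Part (c)

Exchanging $(a,x)$ with $(b,y)$ in (1) and (2) gives the isomorphism (5). Here we use $\lambda^{-1}\kappa=\kappa$, which follows from (3). By (11), every isomorphism between two of our Hopf algebras is, possibly after this exchange, of the form
$$a\mapsto a',\qquad b\mapsto b',\qquad x\mapsto\alpha x',\qquad y\mapsto\beta y'\qquad(\alpha,\beta\in k^\times).$$
By the relations and the basis, this assignment defines an isomorphism exactly when
$$(m,n)=\pm(m',n'),\qquad\lambda=\lambda',\qquad(s,t,\kappa)=(\alpha^2s',\beta^2t',\alpha\beta\kappa').$$

If $st=0$, rescaling makes every nonzero entry of $(s,t,\kappa)$ equal to $1$. If $st\ne0$, it gives $(1,1,\kappa)$ with $\kappa$ determined up to sign. This proves the list of normal forms and of their identifications.

The automorphisms fixing $a$ and $b$ form the group
$$D=\{(\alpha,\beta):(\alpha^2-1)s=(\beta^2-1)t=(\alpha\beta-1)\kappa=0\},$$
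which is the group in the table. A normal form has an automorphism exchanging $a$ and $b$ exactly when $(n,m)=\pm(m,n)$, $\lambda=\lambda^{-1}$ and $s=t$. Under (4), the first condition means $m+n=0$. When these conditions hold, the exchange itself is an automorphism of order two, and it acts on $D$ by interchanging $\alpha$ and $\beta$. ∎

## 5. A remark on the coserial case

The proof of Theorem 1 is complete. Section 6 of [ISSZ] also lists presentations (I)–(III′) of coserial Hopf algebras in characteristic zero, relying on [Io]. They follow from the same setup, with one qualification.

If $r=0$, then $H=kG$, which is type (I). If $r=1$, then $a=a_1$ is central in $G$, and $x=x_1$ satisfies
$$xg=\chi(g)gx+\eta(g)g(1-a).$$
Here $\chi$ is a character and $\eta(gh)=\chi(g)\eta(h)+\eta(g)$, where we take $\eta=0$ if $a=1$. Put $q=\chi(a)$. If $q\ne1$, choosing $x$ to be an eigenvector for conjugation by $a$ makes $\eta=0$. Reducing iterated coproducts modulo $kG$ in each factor gives
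$$gx^l\equiv\prod_{j=1}^l(1+q+\dots+q^{j-1})\,[g;u_1^l]\pmod{kQ_{\le l-1}}.$$

If $q$ is $1$ or is not a root of unity, the $gx^l$ are therefore a basis of $H=kQ$. This gives types (II′) and (III′).

If $q$ has finite order $d>1$, the quantum binomial formula gives $x^d\in P_{1,a^d}$. This element commutes with $a$, so $x^d=\mu(a^d-1)$ for some $\mu\in k$. Conjugation shows that $x^d=0$ unless $\chi^d=1$. The $gx^l$ with $l<d$ are a basis of the subalgebra generated by $G$ and $x$, which is thus of type (II) or (III).

In this last case the subalgebra can be proper. The whole path coalgebra of the oriented $2$-cycle has a Hopf structure with $q=-1$ [CR]. It is coserial and infinite-dimensional, but $G$ and $x$ generate a subalgebra of dimension four. So the list (I)–(III′) is complete only for coserial Hopf algebras generated by grouplikes and skew-primitives. See [HYZ] for Hopf structures on the whole path coalgebra of a cycle or line. This qualification affects neither Theorem 1 nor [ISSZ, Theorem 6.1].
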